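\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxtimes$}}{\end{proof}}
\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\U}{U}
\newcommand\inds{\boxminus^{\ind}}

\subjclass[2020]{Primary 03E05; Secondary 03E02}

\begin{document}
\title{Closed trees and subadditive colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
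Lambie-Hanson and Rinot characterized the indexed square principle
$\inds(\kappa,\theta)$ in terms of closed, subadditive, strongly unbounded
colorings, and derived it from $\square(\kappa,\sq_\theta)$. We give a short
proof of their full theorem, using nothing beyond Fodor's lemma. The square
sequence is treated as a tree, which a single recursive rule enlarges to a
coloring. To make the coloring unbounded on every cofinal set, it suffices to
make it unbounded on one set that is known in advance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta<\kappa$ be infinite regular cardinals. A coloring
$c:[\kappa]^2\rightarrow\theta$ that takes arbitrarily large values on every set
of size $\kappa$ is a strong counterexample to
$\kappa\rightarrow(\kappa)^2_\theta$. In their work on the productivity of chain
conditions \cite{KI}, Lambie-Hanson and Rinot arranged such counterexamples in a
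hierarchy.

\begin{defn}
A coloring $c:[\kappa]^2\rightarrow\theta$ \emph{witnesses}
$\U(\kappa,\mu,\theta,\chi)$ iff the following holds. Given $\sigma<\chi$,
$i<\theta$, and a family $\mathcal A$ of $\kappa$ many pairwise disjoint sets
from $[\kappa]^\sigma$, one can find $\mathcal B\in[\mathcal A]^\mu$ such that
$c(\alpha,\beta)>i$ whenever $a<b$ are in $\mathcal B$, $\alpha\in a$ and
$\beta\in b$.
\end{defn}

In \cite{KIII}, they studied witnesses having two further properties.

\begin{defn}
For $c:[\kappa]^2\rightarrow\theta$, put
$D^c_{\le i}(\beta):=\{\alpha<\beta\mid c(\alpha,\beta)\le i\}$. We call $c$
\emph{closed} iff each $D^c_{\le i}(\beta)$ is closed in $\beta$, and
\emph{subadditive} iff every triple $\alpha<\beta<\gamma<\kappa$ satisfies
\[
c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\}
\quad\text{and}\quad
c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.
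\]
\end{defn}

Our purpose is to give a simpler proof of the following result,
\cite[Theorem~A]{KIII}. The two square principles that it mentions are recalled
in Definitions \ref{square} and~\ref{inds}.

\begin{thma}[Lambie-Hanson and Rinot]
For infinite regular cardinals $\theta<\kappa$, these three statements are
equivalent:
\begin{enumerate}
\item $\inds(\kappa,\theta)$;
\item $\U(\kappa,2,\theta,2)$ has a closed, subadditive witness;
\item $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has a closed, subadditive
witness.
\end{enumerate}
All three follow from $\square(\kappa,\sq_\theta)$.
\end{thma}

Most of the work lies in the last assertion. Todorcevic \cite[\S7.2]{walks}
derived subadditive colorings from $\square(\kappa)$-sequences, and these are
unbounded if the sequence meets an extra requirement on order types (see
\cite[\S6]{narrow}). Lambie-Hanson and L\"ucke \cite[Theorem~3.4]{LL} obtained an
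indexed square from $\square(\kappa)$ alone, and \cite[Theorem~4.12]{KIII} adapts
their construction to $\square(\kappa,\sq_\theta)$. That proof uses results of
Brodsky and Rinot \cite{BR} to split a stationary set along the square sequence,
and modifies the sequence so that it respects the splitting. It then builds a
matrix of clubs by a recursion with seven cases, some of them subdivided. The
proof of $(2)\implies(3)$ in \cite{KIII} appeals to a theorem of Kurepa on narrow
trees and to a lemma from \cite{KI}.

We work instead with tree orderings of $\kappa$ in which each node has a closed
set of predecessors. This simplifies the proof in three places.
\begin{itemize}
\item A set of predecessors, unlike a club, may be bounded. So one rule serves at
all stages of the recursion: take the downward closure of a chain
(Lemma~\ref{extend}).
\item No stationary set is split, and the square sequence is left as it is. Let
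$X$ be the set of nodes with stationarily many extensions in the tree given by
the square sequence. However we enlarge this tree, a club branch will have to
contain $X$, so we need only make the coloring unbounded on $X$
(Theorem~\ref{main}).
\item The implication $(2)\implies(3)$ takes one application of Fodor's lemma
(Lemma~\ref{antichain}).
\end{itemize}

Several ingredients are borrowed. The trees attached to a subadditive coloring
appear in the proof of \cite[Lemma~3.2]{KIII}. It is standard to regard a square
sequence as a tree, and to prune a tree to the nodes with large cones. The plan
of keeping the square sequence at the bottom level of a recursion, and of
absorbing a cofinal $\omega$-sequence gradually as the index grows, comes from
\cite{LL}. Lemma~\ref{antichain} combines the usual pressing-down proof of
Kurepa's theorem with the way closed colorings are used in \cite{KI}. The
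translation between (1) and (2) is essentially that of
\cite[Theorem~4.3]{KIII}.

\subsection{Organization of this paper}
Section~\ref{prelim} sets up closed trees. Section~\ref{colorings} proves
$(2)\implies(3)$ and derives (2) from $\square(\kappa,\sq_\theta)$.
Section~\ref{indexed} proves $(1)\iff(2)$ and completes the proof of Theorem~A.

\subsection{Notation and conventions}
The infinite regular cardinals $\theta<\kappa$ are fixed from now on. We write
$\reg(\kappa)$ for the set of infinite regular cardinals below $\kappa$, and
$E^\kappa_\chi$ for $\{\beta<\kappa\mid\cf(\beta)=\chi\}$. For sets of ordinals,
$a<b$ means that each element of $a$ is below each element of $b$; the
expressions $\gamma<a$ and $a<\gamma$ are read similarly.

A \emph{limit point} of $x$ is an ordinal $\delta>0$ with
$\sup(x\cap\delta)=\delta$, and $\acc(x)$ consists of the limit points of $x$
that belong to $x$. A set $x\s\beta$ is \emph{closed in} $\beta$ iff it contains
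all of its limit points below $\beta$. It is \emph{cofinal in} $\beta$ iff
$x\setminus\alpha\neq\emptyset$ for all $\alpha<\beta$. Here $\beta$ may be any
ordinal, and successor ordinals have cofinality $1$. Note that a closed subset of
$\beta$ is empty, has a maximum, or is cofinal in $\beta$.

Results from \cite{KIII} are numbered as in its arXiv version of June 2021.

\section{Preliminaries}\label{prelim}

\begin{defn}
A \emph{closed tree} on an ordinal $\nu$ is a sequence
$\vec P=\langle P_\beta\mid\beta<\nu\rangle$ such that each $P_\beta$ is a closed
subset of $\beta$, and
\[
P_\alpha=P_\beta\cap\alpha\quad\text{whenever }\alpha\in P_\beta.
\]
A set $K\s\nu$ is a \emph{chain} iff $\alpha\in P_\beta$ for all $\alpha<\beta$
in $K$. The \emph{downward closure} of $K$ is
$\bigcup_{\alpha\in K}(P_\alpha\cup\{\alpha\})$. A closed tree on $\kappa$ is
\emph{branchless} iff it has no chain of size $\kappa$.
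\end{defn}

Thus, the relation $\alpha\in P_\beta$ is transitive, and every $P_\beta$ is a
chain.

\begin{lemma}\label{down}
Let $B$ be the downward closure of a chain $K$ in a closed tree $\vec P$ on
$\nu$. Then $B\cap\alpha=P_\alpha$ for all $\alpha\in B$; in particular, $B$ is a
chain. If $K$ is empty, has a maximum, or is cofinal in $\nu$, then $B$ is closed
in $\nu$.
\end{lemma}
\begin{proof}
The sets $P_\alpha\cup\{\alpha\}$, for $\alpha\in K$, end-extend one another.
This gives $B\cap\alpha=P_\alpha$ for $\alpha\in K$, and hence for all
$\alpha\in B$. Under the additional hypothesis, any limit point $\delta<\nu$ of
$B$ satisfies $\delta\le\alpha$ for some $\alpha\in K$. As $B\cap\alpha=P_\alpha$
is closed in $\alpha$, we get $\delta\in B$.
\end{proof}

For a coloring $c:[\kappa]^2\rightarrow\theta$ and $i<\theta$, write
$\vec D^c_i:=\langle D^c_{\le i}(\beta)\mid\beta<\kappa\rangle$. To specify $c$
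is the same as to specify, for each $\beta<\kappa$, a $\s$-increasing sequence
$\langle D^c_{\le i}(\beta)\mid i<\theta\rangle$ with union $\beta$.

\begin{lemma}\label{dictionary}
A coloring $c:[\kappa]^2\rightarrow\theta$ is closed and subadditive iff
$\vec D^c_i$ is a closed tree for every $i<\theta$. In that case, $c$ witnesses
$\U(\kappa,2,\theta,2)$ iff all of these trees are branchless.
\end{lemma}
\begin{proof}
Subadditivity says exactly that, whenever $\alpha<\beta<\gamma$ and
$c(\beta,\gamma)\le i$, we have $c(\alpha,\beta)\le i$ iff
$c(\alpha,\gamma)\le i$. In other words,
$D^c_{\le i}(\beta)=D^c_{\le i}(\gamma)\cap\beta$ whenever
$\beta\in D^c_{\le i}(\gamma)$. For the second assertion, observe that the chains
of $\vec D^c_i$ are the sets on which $c$ is bounded by $i$.
\end{proof}

Coherent sequences of clubs are our other source of closed trees.

\begin{lemma}\label{coherent}
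Let $\Delta\s\acc(\kappa)$, and let $C_\beta$ be a club in $\beta$ for each
$\beta\in\Delta$. Suppose that:
\begin{itemize}
\item if $\beta\in\Delta$ and $\alpha\in\acc(C_\beta)$, then $\alpha\in\Delta$
and $C_\alpha=C_\beta\cap\alpha$;
\item there is no club $D\s\kappa$ such that $\alpha\in\Delta$ and
$C_\alpha=D\cap\alpha$ for all $\alpha\in\acc(D)$.
\end{itemize}
Put $P_\beta:=\acc(C_\beta)$ for $\beta\in\Delta$, and $P_\beta:=\emptyset$ for
$\beta\in\kappa\setminus\Delta$. Then $\vec P$ is a branchless closed tree.
\end{lemma}
\begin{proof}
The first hypothesis makes $\vec P$ a closed tree. If $K$ is a chain of size
$\kappa$, then $K\s\Delta$ and the clubs $C_\beta$, for $\beta\in K$, end-extend
one another. Their union $D$ is therefore a club in $\kappa$. Each
$\alpha\in\acc(D)$ lies in $\acc(C_\beta)$ for some $\beta\in K$, so
$\alpha\in\Delta$ and $C_\alpha=C_\beta\cap\alpha=D\cap\alpha$. This contradicts
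the second hypothesis.
\end{proof}

\section{Closed subadditive colorings}\label{colorings}

\subsection{Strong unboundedness}
We first show that branchless closed trees have large antichains in a strong
sense.

\begin{lemma}\label{antichain}
Suppose that $\vec P$ is a branchless closed tree on $\kappa$,
$\chi\in\reg(\kappa)$, and $\mathcal A\s[\kappa]^{<\chi}$ consists of $\kappa$
many pairwise disjoint nonempty sets. Then there is
$\mathcal B\in[\mathcal A]^\kappa$ such that $a\cap P_\beta=\emptyset$ whenever
$a<b$ are in $\mathcal B$ and $\beta\in b$.
\end{lemma}
\begin{proof}
Call $\gamma<\kappa$ \emph{free} iff some $a\in\mathcal A$ satisfies $\gamma<a$
and $\gamma\notin\bigcup_{\beta\in a}P_\beta$. For each $\delta\in E^\kappa_\chi$,
choose $a_\delta\in\mathcal A$ with $\delta<a_\delta$, taking a witness to
freeness if there is one. If $\beta\in a_\delta$ and $\delta\notin P_\beta$, then
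$P_\beta\cap\delta$ is bounded in $\delta$, because $P_\beta$ is closed. Since
$|a_\delta|<\cf(\delta)$, Fodor's lemma yields a stationary $S\s E^\kappa_\chi$
and $\epsilon<\min(S)$ such that, for all $\delta\in S$ and $\beta\in a_\delta$,
\begin{equation}\tag{$*$}
\delta\in P_\beta\quad\text{or}\quad P_\beta\cap\delta\s\epsilon.
\end{equation}
After intersecting $S$ with a club, we have
$\epsilon<\gamma<a_\gamma<\delta<a_\delta$ for all $\gamma<\delta$ in $S$.
Consider such a pair.

$\br$ If $\gamma$ is not free, then $\gamma\in P_\beta$ for some
$\beta\in a_\delta$. By $(*)$, $\delta\in P_\beta$, and hence
$\gamma\in P_\delta$.

$\br$ If $\delta$ is free, then $(*)$ gives $a_\gamma\cap P_\beta=\emptyset$ for
all $\beta\in a_\delta$.

By the first point, the elements of $S$ that are not free form a chain, so there
are fewer than $\kappa$ of them. By the second,
$\mathcal B:=\{a_\delta\mid\delta\in S\text{ is free}\}$ is as required.
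\end{proof}

\begin{cor}\label{pump}
Every closed, subadditive witness $c$ to $\U(\kappa,2,\theta,2)$ also witnesses
$\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$.
\end{cor}
\begin{proof}
Given $\sigma<\sup(\reg(\kappa))$ and $i<\theta$, pick $\chi\in\reg(\kappa)$
above $\sigma$, and apply Lemma~\ref{antichain} to the tree $\vec D^c_i$.
\end{proof}

\subsection{From a tree to a coloring}
The next lemma extends a closed tree to a coloring, while letting us prescribe
large colors in the gap between $P_\beta$ and $\beta$.

\begin{lemma}\label{extend}
Suppose that $\vec P$ is a closed tree on $\kappa$, and that $P_\beta$ is cofinal
in $\beta$ whenever $\cf(\beta)\ge\max\{\theta,\omega_1\}$. For every
$h:\kappa\rightarrow\theta$, there is a closed, subadditive
$c:[\kappa]^2\rightarrow\theta$ such that, for all $\alpha<\beta<\kappa$:
\begin{enumerate}
\item[(a)] if $\alpha\in P_\beta$, then $c(\alpha,\beta)=0$;
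\item[(b)] if $P_\beta\s\alpha$, then $c(\alpha,\beta)\ge h(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By recursion on $\beta$, we build closed trees
$\langle P^i_\beta\mid\beta<\kappa\rangle$, for $i<\theta$, such that each
sequence $\langle P^i_\beta\mid i<\theta\rangle$ is $\s$-increasing with union
$\beta$, and $P_\beta\s P^0_\beta$.

At stage $\beta$, an \emph{$i$-chain} means a chain of
$\langle P^i_\alpha\mid\alpha<\beta\rangle$. By the recursive hypothesis,
$P_\beta$ is an $i$-chain for all $i$. As $\theta$ is regular, every subset of
$\beta$ of size less than $\theta$ is an $i$-chain for all large $i$.

If $P_\beta$ is cofinal in $\beta$, let $L:=\emptyset$. Otherwise, let $L$ be a
cofinal subset of $\beta$ of order type $\cf(\beta)$ with $P_\beta<L$. Then
$E:=P_\beta\cup L$ is cofinal in $\beta$ and, by the hypothesis on $\vec P$,
\[
|L|<\theta\quad\text{or}\quad\otp(L)=\omega.
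\]
For each $L'\in[L]^{<\theta}$, the set $P_\beta\cup L'$ is an $i$-chain for all
large $i$. Indeed, if both parts are nonempty, then $P_\beta$ has a maximum, and
by transitivity it suffices that $\{\max(P_\beta)\}\cup L'$ be an $i$-chain. So
we may fix $j\in[h(\beta),\theta)$ such that, if $|L|<\theta$, then $E$ is a
$j$-chain. Define
\[
K_i:=\begin{cases}
P_\beta,&\text{if }i<j;\\
\text{the longest initial segment of $E$ that is an $i$-chain},&\text{if }i\ge j,
\end{cases}
\]
and let
\[
P^i_\beta:=\bigcup_{\alpha\in K_i}(P^i_\alpha\cup\{\alpha\}).
\]

Each $K_i$ is an $i$-chain, and is either $E$ or the union of $P_\beta$ with a
finite subset of $L$. Hence it is empty, has a maximum, or is cofinal in $\beta$.
By Lemma~\ref{down}, $\langle P^i_\alpha\mid\alpha\le\beta\rangle$ is a closed
tree. The sets $K_i$ contain $P_\beta$, increase with $i$, and have union $E$.
Therefore the sets $P^i_\beta$ contain $P_\beta$, increase with $i$, and have
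union $\bigcup_{\alpha\in E}(\alpha+1)=\beta$. This completes the recursion.

By Lemma~\ref{dictionary}, the coloring
$c(\alpha,\beta):=\min\{i<\theta\mid\alpha\in P^i_\beta\}$ is closed and
subadditive. Clause~(a) holds because $P_\beta\s P^0_\beta$. For (b), if
$P_\beta\s\alpha$ and $i<h(\beta)$, then at stage $\beta$ we had $K_i=P_\beta$,
so that $P^i_\beta\s\alpha$ and $c(\alpha,\beta)>i$.
\end{proof}

\begin{defn}
A closed tree $\vec P$ on $\kappa$ is \emph{suitable} iff it is branchless and
the set
\[
S(\vec P):=\{\beta\in\acc(\kappa)\mid P_\beta\text{ is cofinal in }\beta\}
\]
is stationary and contains every $\beta<\kappa$ with
$\cf(\beta)\ge\max\{\theta,\omega_1\}$.
\end{defn}

\begin{thm}\label{main}
If $\vec P$ is a suitable tree, then $\U(\kappa,2,\theta,2)$ has a closed,
subadditive witness $c$ such that $P_\beta\s D^c_{\le0}(\beta)$ for all
$\beta<\kappa$.
\end{thm}
\begin{proof}
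Consider the sets
\begin{align*}
X&:=\{\alpha<\kappa\mid\alpha\in P_\beta\text{ for stationarily many }\beta<\kappa\},\\
Y&:=\{\delta\in X\mid P_\delta\s\alpha\text{ for some }\alpha\in X\cap\delta\}.
\end{align*}
By transitivity, $P_\beta\s X$ for every $\beta\in X$.

\begin{claim}
$Y$ is cofinal in $\kappa$.
\end{claim}
\begin{cproof}
For each $\eta<\kappa$, the map $\beta\mapsto\min(P_\beta\setminus\eta)$ is
regressive on $S(\vec P)\setminus(\eta+1)$, so Fodor's lemma gives
$X\setminus\eta\neq\emptyset$. Thus $X$ is cofinal in $\kappa$.

Now fix $\eta<\kappa$. As $\vec P$ is branchless, there are $\alpha<\beta$ in
$X\setminus\eta$ with $\alpha\notin P_\beta$. Let $\delta$ be the least element
of $P_\beta\cup\{\beta\}$ above $\alpha$. Then $\delta\in X$ and
$P_\delta=P_\beta\cap\delta\s\alpha$, so $\delta\in Y\setminus\eta$.
\end{cproof}

Fix $h:\kappa\rightarrow\theta$ with $h[Y]=\theta$, and let $c$ be given by
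Lemma~\ref{extend}. By Clause~(a), $P_\beta\s D^c_{\le0}(\beta)$ for all $\beta$.
By Clause~(b) and the definition of $Y$, the values of $c$ on $[X]^2$ are
unbounded in $\theta$.

Suppose that some $\vec D^c_i$ has a chain of size $\kappa$. By Lemma~\ref{down},
its downward closure $B$ in $\vec D^c_i$ is both a chain and a club in $\kappa$.
For each $\alpha\in X$, we may then pick $\beta\in B$ with $\alpha\in P_\beta$,
and conclude that $\alpha\in D^c_{\le i}(\beta)\s B$. So $X\s B$, and $c$ is
bounded by $i$ on $[X]^2$, a contradiction. By Lemma~\ref{dictionary}, we are
done.
\end{proof}

\subsection{Square sequences}
It remains to find suitable trees.

\begin{defn}[{\cite{BR}; see \cite[Definition~1.4]{reflection}}]\label{square}
$\square(\kappa,\sq_\theta)$ holds iff one can choose a club $C_\beta$ in each
$\beta\in\acc(\kappa)$ so that:
\begin{itemize}
\item $C_\alpha=C_\beta\cap\alpha$ whenever $\otp(C_\beta)\ge\theta$ and
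$\alpha\in\acc(C_\beta)$;
\item no club $D\s\kappa$ satisfies $D\cap\alpha=C_\alpha$ for all
$\alpha\in\acc(D)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{suitable}
If $\square(\kappa,\sq_\theta)$ holds, or if $\kappa=\omega_1$, then there is a
suitable tree.
\end{lemma}
\begin{proof}
$\br$ Suppose that $\kappa>\omega_1$ and that
$\langle C_\beta\mid\beta\in\acc(\kappa)\rangle$ witnesses
$\square(\kappa,\sq_\theta)$. Lemma~\ref{coherent} applies to
\[
\Delta:=\{\beta\in\acc(\kappa)\mid C_\alpha=C_\beta\cap\alpha\text{ for all }\alpha\in\acc(C_\beta)\}
\]
and yields a branchless closed tree $\vec P$. If
$\cf(\beta)\ge\max\{\theta,\omega_1\}$, then $\beta\in\Delta$ and
$P_\beta=\acc(C_\beta)$ is cofinal in $\beta$. There are stationarily many such
$\beta$, since $\max\{\theta,\omega_1\}<\kappa$.

$\br$ Suppose that $\kappa=\omega_1$. We use the folklore device of replacing a
ladder by the codes of its initial segments. Code a finite set
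$s=\{\alpha_0<\dots<\alpha_{n-1}\}\s\omega_1$ by the successor ordinal
\[
e(s):=\omega^{\alpha_{n-1}}+\dots+\omega^{\alpha_0}+1.
\]
The map $e$ is injective, it increases under proper end-extension, and $s<e(s)$.
Write $x^*:=\{e(s)\mid s\text{ is a finite proper initial segment of }x\}$. Let
$P_{e(s)}:=s^*$ for each finite $s$. For each $\beta$ in the club
$\{\beta<\omega_1\mid\omega^\beta=\beta\}$, pick a cofinal $x\s\beta$ of order
type $\omega$, and let $P_\beta:=x^*$; this is again a cofinal subset of $\beta$
of order type $\omega$. Let all other $P_\beta$ be empty. Then $\vec P$ is a
closed tree, $S(\vec P)$ is a club, and all chains have order type at most
$\omega+1$.
\end{proof}

\section{Indexed squares}\label{indexed}

\begin{defn}[{\cite[Definition~4.1]{KIII}}]\label{inds}
$\inds(\kappa,\theta)$ holds iff there are a set $\Gamma\s\acc(\kappa)$, ordinals
$i(\beta)<\theta$ for $\beta\in\Gamma$, and clubs $C_{\beta,i}$ in $\beta$ for
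$\beta\in\Gamma$ and $i\in[i(\beta),\theta)$, such that:
\begin{enumerate}
\item[(i)] $\Gamma$ contains every $\beta\in\acc(\kappa)$ with
$\cf(\beta)\neq\theta$;
\item[(ii)] for $\beta\in\Gamma$, the clubs $C_{\beta,i}$ are $\s$-increasing in
$i$, and $\bigcup_i\acc(C_{\beta,i})=\Gamma\cap\beta$;
\item[(iii)] if $\alpha\in\acc(C_{\beta,i})$, then $i(\alpha)\le i$ and
$C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
\item[(iv)] each club $D\s\kappa$ has a point $\alpha\in\acc(D)\cap\Gamma$ at
which $D\cap\alpha$ differs from every $C_{\alpha,i}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{equivalence}
$\inds(\kappa,\theta)$ holds iff $\U(\kappa,2,\theta,2)$ has a closed,
subadditive witness.
\end{thm}
\begin{proof}
$(\implies)$ Fix a matrix as in Definition~\ref{inds}. For each $i<\theta$,
Lemma~\ref{coherent} applies to
$\langle C_{\beta,i}\mid\beta\in\Gamma,\ i(\beta)\le i\rangle$ and yields a
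branchless closed tree $\vec P^i$. By (ii), for $\beta\in\Gamma$, the sets
$P^i_\beta$ increase with $i$ and have union $\Gamma\cap\beta$. By (iv), $\Gamma$
is cofinal in $\kappa$. Let $\pi:\kappa\rightarrow\Gamma$ be its increasing
enumeration, and define\footnote{A similar reindexing is used in
\cite[Proposition~3.8]{LRZ}.}
\[
c(\alpha,\beta):=\min\{i<\theta\mid\pi(\alpha)\in P^i_{\pi(\beta)}\}.
\]
Then $\pi$ is an isomorphism from $\vec D^c_i$ to the restriction of $\vec P^i$
to $\Gamma$. So, by Lemma~\ref{dictionary}, we need only check that $c$ is
closed. Let $\delta<\beta$ be a limit point of $D^c_{\le i}(\beta)$. Then
$\gamma:=\sup(\pi[\delta])$ is a limit point of $P^i_{\pi(\beta)}$, and
$\gamma\le\pi(\delta)<\pi(\beta)$. Hence $\gamma\in P^i_{\pi(\beta)}\s\Gamma$.
It follows that $\gamma=\pi(\delta)$, and so $\delta\in D^c_{\le i}(\beta)$.

$(\impliedby)$ Given a closed, subadditive witness $c$, put
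\[
\Gamma:=\{\beta\in\acc(\kappa)\mid D^c_{\le i}(\beta)\text{ is cofinal in }\beta\text{ for some }i<\theta\}.
\]
If $\cf(\beta)\neq\theta$, then any map from $\beta$ to $\theta$ is bounded on a
cofinal set, so (i) holds. In particular, $\Gamma$ is stationary if
$\kappa>\omega_1$. If $\kappa=\omega_1$, then we take $c$ to be the coloring
provided by Lemma~\ref{suitable} and Theorem~\ref{main}, so that
$\Gamma\supseteq S(\vec P)$ is stationary in this case too.

For $\beta\in\Gamma$, let $i(\beta)$ be the least $i$ for which
$D^c_{\le i}(\beta)$ is cofinal in $\beta$. For $i\in[i(\beta),\theta)$, let
$C_{\beta,i}:=D^c_{\le i}(\beta)$. These are clubs in $\beta$ that increase
with~$i$.

If $\alpha\in\acc(C_{\beta,i})$, then $D^c_{\le i}(\alpha)=C_{\beta,i}\cap\alpha$
is cofinal in $\alpha$. This shows that $\alpha\in\Gamma$ and that (iii) holds.
Conversely, if $\alpha\in\Gamma\cap\beta$ and
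$i:=\max\{i(\alpha),i(\beta),c(\alpha,\beta)\}$, then $\alpha\in C_{\beta,i}$ and
$C_{\beta,i}\cap\alpha=C_{\alpha,i}$, so that $\alpha\in\acc(C_{\beta,i})$. Thus
(ii) holds.

Finally, suppose that a club $D$ violates (iv). As $\Gamma$ is stationary, there
is a single $i<\theta$ such that $D\cap\alpha=C_{\alpha,i}$ for $\kappa$ many
$\alpha\in\acc(D)\cap\Gamma$. These $\alpha$ form a chain of $\vec D^c_i$,
contradicting Lemma~\ref{dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{equivalence} is $(1)\iff(2)$, and Corollary~\ref{pump} gives
$(2)\implies(3)$. The implication $(3)\implies(2)$ is immediate from the
definition of $\U$. By Lemma~\ref{suitable} and Theorem~\ref{main},
$\square(\kappa,\sq_\theta)$ implies (2).
\end{proof}

\begin{remark}
The recursion in \cite[Theorem~4.12]{KIII} gives more than Theorem~A requires.
Namely, if $\kappa>\omega_1$ and $T\s E^\kappa_\theta$ is disjoint from
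$\acc(C_\beta)$ for every club $C_\beta$ of the square sequence, then one may
arrange that $\Gamma\cap T=\emptyset$. Our proof yields this after one change.

At a stage $\beta\in T$ of Lemma~\ref{extend}, we have $\otp(L)\le\omega$, so
each $K_i$ is closed in $\beta$. Fix an increasing sequence
$\langle\beta_i\mid i<\theta\rangle$ cofinal in $\beta$, and replace $K_i$ by
$K_i\cap(\beta_i+1)$, which is empty or has a maximum. Every $P^i_\beta$ is then
bounded in $\beta$, so $\beta\notin\Gamma$. We lose the inclusion
$P_\beta\s P^0_\beta$ for $\beta\in T$, but the recursion uses it only when
$\beta$ belongs to some $P_\gamma$, and no such $\beta$ is in $T$. So
Lemma~\ref{extend} holds with (a) restricted to $\beta\notin T$.

Now consider the club $B$ in the proof of Theorem~\ref{main}. If $T$ is
nonstationary, we reach the same contradiction by picking $\beta$ from
$B\setminus T$. If $T$ is stationary, then any $\beta\in\acc(B)\cap T$ gives a
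contradiction at once, since $D^c_{\le i}(\beta)=B\cap\beta$ is cofinal in
$\beta$.
\end{remark}

\end{document}
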